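\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tri}{\triangle}
\newcommand{\dia}{\lozenge}

\begin{document}
\title{Fluctuations of clustered networks and the information carried by their hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximum-entropy networks with noninteracting links can be described by hidden
variables. We determine what such a description costs when the links of a dense
network interact, with equivalence understood as vanishing total variation
distance. For the Strauss model of clustering, away from its phase transitions,
we prove that the hidden variables must carry at least one third of the entropy
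of the whole network, however weak the interaction. For $N$ nodes, every model
whose hidden variables take $e^{o(N)}$ values is asymptotically singular to the
ensemble. We also construct an equivalent model with $e^{O(N)}$ values, so that
order $N$ bits per node are both necessary and sufficient. The same order is
found for every noncritical single-phase ferromagnetic ensemble whose motifs
contain a triangle. The lower bound follows from a relation between three-link
and four-link fluctuations.
\end{abstract}
\maketitle

\section{Introduction}

Two descriptions of equilibrium random networks are in common use. In the first,
one maximizes entropy under constraints and obtains a Gibbs distribution over
graphs \cite{PN}. In the second, each node receives a hidden variable, and links
are drawn independently given these variables \cite{HV}. Fronczak, Fronczak and
Ho\l yst \cite{FFH} derived fluctuation-dissipation relations for ensembles of
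the first kind with noninteracting links. By comparing the degree distributions
of single nodes, they concluded that the two descriptions are equivalent. For
independent links, criteria for the equivalence of entire distributions were
later given by Janson \cite{Janson}.

Constraints on clustering make the links interact \cite{FS}. Hidden variables
also produce clustering, and maximizing entropy among models with independent
links leads to a latent geometry \cite{Krioukov}. One may therefore ask whether
a few hidden attributes per node can replace the interaction.

In weak metrics the answer is yes. Dense ferromagnetic ensembles are close to
classical random graphs in the cut distance \cite{CD}. After $o(N^2)$ links are
changed, any dense ensemble becomes a mixture of block models, and the mixing
variable need carry only a vanishing fraction of the entropy \cite{Eldan,EG}.
For noncritical ferromagnets, exactly order $N^{3/2}$ changes are needed to reach
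a classical random graph \cite{RR,W26}. These approximations do not preserve
fluctuations, whose Gaussian limits were found in \cite{FLSZ,W25}. Exact
representations by conditionally independent variables have been studied for
mean-field spins \cite{LST} and for finite exchangeable networks \cite{LRS}. We
know of no earlier bound on the information that such a representation of an
interacting network requires.

Here we ask that no observable should distinguish the two descriptions. The
answer then changes: the hidden variables must hold a finite fraction of the
entropy of the network. Section II gives the definitions and the results. In
Sec.~III we calculate the fluctuations. Section IV derives the lower bound from
them, and Sec.~V shows that its order is attained.

\section{General definitions}

\subsection{Networks with interacting links}

We consider labelled simple graphs $G$ with $N$ nodes and adjacency matrix
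$\sigma_{ij}$, distributed as
\begin{equation}\label{H}
P(G)=e^{-H(G)}/Z,\qquad H(G)=-N^2\sum_r\beta_r\,t(F_r,G).
\end{equation}
The finitely many motifs $F_r$, with $e_r$ links, and the fields $\beta_r$ are
fixed. The density $t(F,G)$ is the fraction of injective maps of $F$ into $G$
that preserve links. The Strauss model uses the link and the triangle, and
Markov graphs also allow stars \cite{FS}. The ensemble is \emph{ferromagnetic}
if $\beta_r>0$ whenever $e_r\ge2$.

Let $s(u)=-u\ln u-(1-u)\ln(1-u)$, and let $p$ maximize
$\psi(u)=\sum_r\beta_ru^{e_r}+s(u)/2$, with $\psi''(p)<0$. Put $q=1-p$ and
$w=pq$. A \emph{shape} is a graph $F$ without isolated vertices, and $v(F)$ is
its number of vertices. We write $e$, $\wedge$, $\tri$, $\parallel$, $\square$
and $\dia$ for the link, the two-star, the triangle, two disjoint links, the
four-cycle, and the four-cycle with a chord.

Substitute $\sigma_e=p_N+x_e$ in (\ref{H}). Let $x_F=\prod_{e\in F}x_e$, and let
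$z_F$ be its average over injective placements of $F$. By the implicit function
theorem, there is $p_N=p+O(1/N)$ for which the term linear in $x$ is absorbed by
the Bernoulli law $\pi$ of mean $p_N$. With $y_e=\sigma_e$ this gives
\begin{equation}\label{cen}
P(y)\propto e^{U(y)}\prod_e\pi(y_e),\qquad
U=N^2\sum_{v(F)\ge3}\frac{J_F\cdot z_F}{|\Aut F|}.
\end{equation}
Up to $O(1/N)$, the \emph{couplings} are
\begin{equation}\label{J}
J_F=\sum_r\beta_r\,\mathrm{inj}(F,F_r)\,p^{\,e_r-e(F)},
\end{equation}
where $\mathrm{inj}$ counts injective homomorphisms and $e(F)$ counts links.

Section V needs (\ref{cen}) also for links with colors $y_e$ in a finite
alphabet. Then $\pi$ is a positive probability vector,
$x_e=\delta_{y_e}-\pi$ with one coordinate dropped, products are tensor
products, and $J_F$ is a tensor invariant under $\Aut F$. Let $\Gamma_0$ be the
covariance of $x_e$ under $\pi$, which tends to $w$ for ordinary graphs. Define
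\begin{equation}
A_0=0,\qquad A_1=J_\wedge,\qquad A_2=2J_\wedge+\tfrac12J_\parallel,\qquad
\Gamma_j=(\Gamma_0^{-1}-A_j)^{-1}.
\end{equation}
Let $D$ denote relative entropy and $t(F,X)$ the homomorphism density of a
symmetric kernel $X$. We call the ensemble \emph{regular} if $(\pi,J)$ converges
to a limit with three properties.
\begin{itemize}
\item[(R1)] $X=0$ is the only maximizer of
$\sum_FJ_F\cdot t(F,X)/|\Aut F|-\frac12\iint D(\pi+X\|\pi)$.
\item[(R2)] $u=0$ is the only maximizer of
$\sum_{k\ge2}J_{K_{1,k}}\cdot u^{\otimes k}/k!-D(\pi+u\|\pi)$.
\item[(R3)] $\Gamma_0^{-1}-A_1$ and $\Gamma_0^{-1}-A_2$ are positive definite.
\end{itemize}
In words, the network and each single node prefer the homogeneous state, and
this state is not critical.

A ferromagnet is regular whenever $p$ is the only maximizer of $\psi$ and
$\psi''(p)<0$. Indeed, all maximizers in (R1) are constant \cite{CD}. The
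inequality $a^kp^{n-k}\le\frac kna^n+(1-\frac kn)p^n$, used at each vertex of
each motif, bounds the function in (R2) by $2\psi(p+u)-2\psi(p)$. Finally,
$2\psi''(p)=A_2-1/w$ and $0\le A_1\le A_2$.

\subsection{Networks with hidden variables}

A hidden-variable model $Q$ first draws a global variable $g$. Given $g$, it
draws independent, identically distributed node variables $h_1,\dots,h_N$. It
then links the pairs independently with symmetric probabilities
$r_{ij}=r_g(h_i,h_j)$. All ingredients may depend on $N$. The usual models
\cite{HV} have constant $g$.

We call $Q$ and $P$ \emph{equivalent}, $Q\simeq P$, if their total variation
distance tends to zero. Let $S$ be the Shannon entropy of $P$. Let $I$ be the
mutual information between $G$ and $(g,h_1,\dots,h_N)$ under $Q$. The couplings
below take their limiting values (\ref{J}).

\begin{theorem}\label{T1}
Let the ensemble (\ref{H}) be regular, with $J_\wedge\ge0$ and $J_\tri\ne0$.

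(a) If a hidden-variable model $Q$ is equivalent to $P$, then
$J_\square+2wJ_\tri^2>0$ and
\begin{equation}\label{main}
\av{(r_{12}-p)^2}\ge\eta w-o(1),\qquad
\frac IS\ge\frac{2\eta}3-o(1),\qquad\text{where}\quad
\eta=\frac{wJ_\tri^2}{J_\square+2wJ_\tri^2}.
\end{equation}

(b) If $h_i$ takes $e^{o(N)}$ values and $g$ takes $e^{o(N^2)}$ values, then the
total variation distance between $Q$ and $P$ tends to one.
\end{theorem}

\begin{theorem}\label{T2}
Let the ensemble (\ref{H}) be regular, with $J_\wedge>0$, $J_\tri\neq0$ and
\begin{equation}\label{cond}
\Gamma_2\ge2\Gamma_1-w,\qquad J_\square+qJ_\dia\ge0,\qquad J_\square-pJ_\dia\ge0.
\end{equation}
Then $P$ is equivalent to a hidden-variable model in which $h_i$ takes
$e^{(s(p)+o(1))N}$ values and $g$ takes $e^{o(N)}$ values.
\end{theorem}

Both theorems apply to every regular ferromagnet with a motif that contains a
triangle. Here all $J_F\ge0$, and
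$\mathrm{inj}(\dia,F_r)\le\mathrm{inj}(\square,F_r)$. With $a=wJ_\wedge$ one also
has $\Gamma_2/w\ge(1-2a)^{-1}>2(1-a)^{-1}-1$.

If no motif contains a four-cycle, as in the Strauss model and in Markov graphs,
then $\eta=1/2$ \emph{whatever the strength of the interaction}. Hence
$I\ge(1/3-o(1))S$. When $g$ takes $e^{o(N^2)}$ values, the number $L$ of values
required per node obeys
\begin{equation}\label{L}
\tfrac16s(p)-o(1)\le N^{-1}\ln L\le s(p)+o(1).
\end{equation}

\section{Fluctuations and responses}

In this section $P$ is any regular ensemble (\ref{cen}), and $C,c$ are positive
constants. The estimates hold along every convergent sequence of parameters.
They are therefore uniform within $o(1)$ of a compact set of regular parameters.

\subsection{Local fields}

Given the other links, $y_e$ has a law proportional to
$\pi(y_e)e^{b_e\cdot x_e}$. The conditional mean of $x_e$ is
$\Phi_e=\phi(b_e)$, where $\phi(b)=\Gamma_0b+O(|b|^2)$ is analytic. The field
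$b_{ij}$ is a finite combination of monomials in $x$, each averaged over the
positions of one or more \emph{free} vertices. Up to $O(1/N)$, its linear part is
$J_\wedge(d_i+d_j)+J_\parallel z_e/2$, where $d_i=N^{-1}\sum_kx_{ik}$.
Recoloring one link changes any field by $O(1/N)$.

\begin{lemma}\label{L1}
Outside an event of probability $\exp(-N^{1/20})$, we have
$\max_e|b_e|\le CN^{-9/20}$. There is $\theta>0$ such that, for any
$n\le2\ln N$ distinct links, the mean of $x_{e_1}\cdots x_{e_n}$ given all other
links is at most $N^{-\theta n}$ in size, outside an event of that probability.
Moreover,
\begin{equation}\label{crude}
\av{|z_F|^2}\le C^{v^2}N^{-\theta v}\qquad\text{for } v=v(F)\le\ln N .
\end{equation}
\end{lemma}

\begin{proof}
With probability $1-e^{-cN^2}$, a sample lies within any fixed cut distance of
the maximizers in (R1). See \cite{CD} for graphs and \cite{BDGZ} for colored
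graphs. Changes of the weights by $e^{o(N^2)}$ do not affect this. Thus $x$ has
small cut norm.

Condition on the links not at node $i$, and suppose that their cut norm is at
most $\epsilon''$. By the counting lemma, the links at $i$ are then tilted only
by the stars centered at $i$, up to a factor $e^{O(\epsilon''N)}$. For small
$\epsilon''$, Cram\'er's theorem and (R2) give $|d_i|\le\epsilon'$ with
probability $1-e^{-cN}$. On this event the conditional density relative to $\pi$
is at most $e^{C(\epsilon'+\epsilon'')N}$. If
$\epsilon',\epsilon''\ll\epsilon^2$, Hoeffding's inequality gives
$|N^{-1}\sum_kx_{ik}x_{jk}|\le\epsilon$ with probability $1-e^{-cN}$. Each
monomial of $b_{ij}$ either has a link between two free vertices or factorizes,
up to $O(1/N)$, into these row averages. So $\max|b_e|$ is smaller than any
given constant with probability $1-e^{-cN}$.

Next we argue as in \cite{Ch}. Let $X=\sum_ka_k(x_{ik}-\Phi_{ik})$, where the
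$a_k$ are bounded and change by $O(1/N)$ when one of the summed links is
recolored. Such a recoloring changes $X$ by $O(1)$. Conditioning the $k$th term
on all links except $ik$ gives, for $|\lambda|\le1$,
\[
|\av{Xe^{\lambda X}}|\le C(N|\lambda|+1)\av{e^{\lambda X}}.
\]
Hence $|X|\le N^{11/20}$ with probability $1-e^{-cN^{1/10}}$. Every link of a
monomial of $b_e$ has a free endpoint. Summing over that endpoint first, we may
replace the factors $x$ by $\Phi$ one at a time. With bars denoting row and total
averages, we obtain
\[
\Gamma_0^{-1}\Phi_{ij}-J_\wedge(\bar\Phi_i+\bar\Phi_j)-\tfrac12J_\parallel\bar\Phi
=O(\max|\Phi|^2+N^{-9/20}).
\]
Average over both indices, then over one, and use (R3). The result is
$\max|\Phi|\le C(\max|\Phi|^2+N^{-9/20})$, which proves the first claim.

Given all but $n$ links, $U$ is a constant plus a multilinear polynomial $U'$ of
bounded degree in their variables. Outside the exceptional event its coefficients
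are at most $N^{-2/5}$. So $|U'|\le1$ on a complex polydisc of radius
$N^{2\theta}$, for a small $\theta$. Since $x_e$ has mean zero under $\pi$, the
$\pi$-average of $x_{e_1}\cdots x_{e_n}e^{U'}$ is a combination of $n$-fold mixed
differences of $e^{U'}$. Cauchy's estimate bounds it by $(CN^{-2\theta})^n$.

Finally, two random copies of $F$ share $j$ vertices with probability at most
$(2v^2/N)^j$. Their other vertices are covered by between $v-j$ and $2v$
unrepeated links. Applying the second claim to these links gives (\ref{crude}).
\end{proof}

\subsection{Connected correlations and susceptibilities}

Let $\kappa_B$ be the joint cumulant of the $x_e$ over a collection $B$ of links,
with repetitions allowed.

\begin{lemma}\label{L2}
We have $\kappa_B=O(N^{2-v(B)})$ and $\av{x_e}=O(1/N)$. For shapes with three or
four vertices, $N^{v(F)-2}\kappa_F=c_F+O(1/N)$, where $c_F$ depends smoothly on
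$\pi$ and the couplings with at most four vertices. In particular,
\begin{equation}\label{c1}
\Gamma_0+c_\wedge=\Gamma_1,\qquad
\Gamma_0+2c_\wedge+\tfrac12c_\parallel=\Gamma_2,\qquad
c_\tri=\Gamma_0^{\otimes3}J_\tri .
\end{equation}
Conversely, $\pi$ and the $c_F$ determine these couplings smoothly whenever the
first two left-hand sides are positive definite. For ordinary graphs,
\begin{equation}\label{c2}
c_\square=w^4(J_\square+2wJ_\tri^2),\qquad
c_\dia=w^5\big(J_\dia+(q-p)J_\tri^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Any function of $y_e$ is affine in $x_e$. So, up to one-link factors,
$\av{\prod e^{\lambda_e\cdot x_e}}$ is the partition function of disjoint sets
$B$ of distinct links, with weights proportional to $\kappa_B$. By the Mayer
expansion, a cumulant with repetitions is a polynomial in cumulants without
them, and the sets in each term are connected through common links. Their values
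of $v-2$ add up to at least that of their union. It therefore suffices to bound
$\kappa_F$ for shapes.

Choose $e=ij$ in $F$. In $\kappa_F$ we may replace $x_e$ by $\phi(b_e)$. By
Lemma~\ref{L1}, we may replace $\phi$ by a Taylor polynomial, with an error below
any prescribed power of $N$. Consider one monomial $x_M$. Placements in which
$\ell$ of its free vertices fall on vertices already in use have total weight
$O(N^{-\ell})$. By the Leonov--Shiryaev formula \cite{LS}, each placement
contributes
\begin{equation}\label{LS}
\sum\prod_B\kappa_B ,
\end{equation}
summed over the partitions of the links of $M$ and $F-e$ in which every block
contains a link of $M$. Let $R$ be the set of vertices of $F$ outside
$M\cup\{i,j\}$. Each block has at least two vertices outside $R$, so
\begin{equation}\label{count}
\ell+\sum_B(v(B)-2)\ge\ell+|R|\ge v(F)-2 .
\end{equation}
A term with $\ell=0$ and a single block has more vertices than $F$, unless $M$ is
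one link that recreates $F$. These exceptional terms add up to
$\Gamma_0A_n\kappa_F$, where $n$ is the number of endpoints of $e$ of degree one.
We move them to the left-hand side, where $1-\Gamma_0A_n$ is invertible by (R3).

Pass to a subsequence on which $N^{v(F)-2}|\kappa_F|$, for each shape, is either
bounded or divergent. Call $F$ bad in the second case, and suppose that bad
shapes exist. Lemma~\ref{L1} gives $\kappa_F=O(N^{-\theta e(F)})$. So we can
choose $v_0$ such that all shapes with more than $v_0$ vertices have
$\kappa_F=o(m_N)$, where $m_N$ is the largest $|\kappa_F|$ among the remaining
bad shapes. We claim that these also have $\kappa_F=o(m_N)$, by downward
induction on $v(F)$. Terms without a bad factor are $O(N^{2-v(F)})=o(m_N)$ by
(\ref{count}). A term with a bad factor is $o(m_N)$ if $\ell>0$ or if it has a
second block. The other terms have more vertices and are covered by the
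induction. The claim contradicts the definition of $m_N$, so no shape is bad. The
same expansion gives $(1-\Gamma_0A_2)\av{x_e}=O(|\av{x_e}|^2+1/N)$, and hence
$\av{x_e}=O(1/N)$.

The leading terms have equality in (\ref{count}) and no block consisting of one
link. So each block contains exactly one link of $M$, its other vertices lie in
$R$, and no vertex of $R$ lies in two blocks. A block whose link of $M$ has $k$
endpoints outside $F$ must contain at least $k$ vertices of $R$. Thus $M$ has at
most $v(F)-2$ free vertices, and larger couplings do not enter. A coupling with
$v(F)$ vertices enters only if $M$ arises from $F-e$ by moving some leaves of $F$
to new positions. Listing the terms gives $c_\tri$ and
\[
c_\wedge=\Gamma_0J_\wedge(\Gamma_0+c_\wedge),\qquad
c_\parallel=\Gamma_0\big[J_\parallel\Gamma_0+(4J_\wedge+2J_\parallel)c_\wedge
+A_2c_\parallel\big],
\]
which is (\ref{c1}). For connected $F$ with four vertices, $c_F$ is $J_F$
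contracted with $\Gamma_1$ on each pendant link and with $\Gamma_0$ on the
others, plus a function of $\pi$, $J_\wedge$ and $J_\tri$. This system is
triangular and invertible.

For the cycle with links $13,32,24,41$, take $e=13$. The choice $M=F-e$ gives
$w^4J_\square$. The only other choices are $M=\{12,32\}$ and $M=\{14,34\}$, and
each gives $w^2J_\tri c_\tri$. For $\dia$, take $e$ to be the chord. Then $R$ is
empty and $M=F-e$. The linear and quadratic terms of
$\phi(b)=wb+w(q-p)b^2/2+\dots$ give the second formula in (\ref{c2}).
\end{proof}

Add a term $\theta_ik_i$ or $\theta_0m$ to (\ref{H}), where $k_i$ is a degree and
$m$ is the number of links. At zero added field, (\ref{c1}) gives the
fluctuation-dissipation relations
\begin{equation}\label{fdt}
-\frac{\partial\av{k_i}}{\partial\theta_i}=\Var k_i=N\Gamma_1+O(1),\qquad
-\frac{\partial\av m}{\partial\theta_0}=\Var m=\tfrac12N^2\Gamma_2+O(N).
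\end{equation}
These are interacting counterparts of the relations in \cite{FFH}. For
ferromagnets the leading variances are known \cite{FLSZ,W25}. The first condition
in (\ref{cond}) compares the two susceptibilities and says that
$c_\parallel\ge0$. The parameter in (\ref{main}) is the ratio of fluctuations
\begin{equation}\label{eta}
\eta=c_\tri^2/(w\,c_\square).
\end{equation}

\subsection{Fluctuations of subgraph counts}

Call $F$ \emph{exceptional} if it is the disjoint union of a link and a
three-vertex shape $F'$. Let $\zeta_i$ be the average of $x_\square$ over the
four-cycles through node $i$.

\begin{lemma}\label{L3}
Consider any law invariant under relabelling with $\kappa_B=O(N^{2-v(B)})$ and
$\av{x_e}=O(1/N)$. Then $\Var z_F=O(N^{-\min(v(F),5)})$, where for exceptional
$F$ one replaces $z_F$ by $z_F-\kappa_{F'}z_e$. Also,
$\max_i|\zeta_i|\le1/N$ with probability $1-O(1/N)$.
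\end{lemma}

\begin{proof}
Give a block the cost $v(B)-2$, or $1$ if it is a single link. Take two copies of
$F$ with $j$ common vertices, which has probability $O(N^{-j})$. Their covariance
is a sum over partitions in which some block crosses between the copies. A
crossing block with $a$ unshared vertices costs at least $a/2$. Let $W$ and $W'$
be the sets of vertices of the two copies that are shared or lie in crossing
blocks. Then $j$ plus the cost of the crossing blocks is at least
$(|W|+|W'|)/2$, and $|W|\ge2$.

The other vertices of the first copy are covered by its own blocks. Each of these
costs at least one, and a block of cost one has at most three vertices. So
$|W|/2$ plus their cost is at least $\min(v(F),5)/2$, unless $F$ is exceptional
and $F'$ is a block. Subtracting $\kappa_{F'}z_e$ removes exactly those
partitions. The second copy is treated in the same way.

In $\av{|\zeta_i|^4}$, a pattern with $a$ vertices used only once has weight
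$O(N^{-6+a/2})$. The links at these vertices are unrepeated and contain a forest
with $a$ links. A block containing $k\ge1$ links of the forest costs at least
$\max(1,k-1)\ge k/2$. Hence $\av{|\zeta_i|^4}=O(N^{-6})$, and a union bound
completes the proof.
\end{proof}

\section{Information carried by hidden variables}

We now prove Theorem~\ref{T1}. In this section $x_{ij}=\sigma_{ij}-p$. Let
$\mathcal V$ be the average of $(k_i-k_j)^2/(2N)$ over pairs of nodes. By Lemmas
\ref{L2} and \ref{L3}, in probability under $P$,
\begin{equation}\label{typ}
z_e=O(1/N),\qquad Nz_\tri\to c_\tri,\qquad \mathcal V\to w+c_\wedge .
\end{equation}
The variable $N^2z_\square$ has bounded variance, and its mean tends to
$c_\square+2c_\wedge^2$. Concentration in the cut norm gives
$-\ln P(G)=\binom N2s(p)+o(N^2)$ with probability tending to one, and
$S=\binom N2s(p)+o(N^2)$.

For fixed $g$, regard $K=r_g-p$ as an integral operator with respect to the law
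of $h_i$. Signed cycle counts, used in \cite{BDER} to detect geometry, estimate
its traces. We expect $\tr K^3\approx c_\tri/N$ and $\tr K^4=O(N^{-2})$. The
inequality $(\tr K^3)^2\le\tr K^2\tr K^4$ would then keep
$\tr K^2=\iint K(h,h')^2$ away from zero. However, total variation controls only
typical values, while the traces could be dominated by rare values of $h$. We
first remove these.

\subsection{Removal of rare nodes}

Let $K^n(h,h')$ denote the kernel of the $n$th power of $K$. The mean of
$\zeta_i$ given $h_i=h$ is $f(h)=K^4(h,h)=\int K^2(h,h')^2dh'$. Two cycles through
$i$ are conditionally independent unless they share another node $k$. The
conditional mean of $x_\square$ given $h_i,h_k,\sigma_{ik}$ is $K^2(h,h_k)^2$ or
$x_{ik}K^3(h,h_k)$. Both have mean square at most $f(h)$. Therefore
\[
\Var(\zeta_i\,|\,h_i=h)\le C\big(f(h)/N+N^{-2}\big).
\]
Fix a large $A$, call $h$ \emph{heavy} if $f(h)>A/N$, and let $a_g$ be the
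probability that $h_i$ is heavy. A heavy node has $\zeta_i\le1/N$ with
probability at most $C/A$. Examining only the first
$\min(N,\lceil\sqrt A/a_g\rceil)$ nodes, we obtain for the conditional law $Q_g$
\begin{equation}\label{heavy}
Q_g\big(\text{some node is heavy, and }\max_i\zeta_i\le1/N\big)
\le e^{-\sqrt A}+C/\sqrt A .
\end{equation}

Conditioning on the absence of heavy nodes gives another hidden-variable model
$Q_g'$. Denote its operator by $\tilde K$ and put $u=N^2\tr\tilde K^4$. If
$Na_g\le A$, then $\tilde K^4(h,h)\le CA/N$ for every remaining $h$.

Now sort pairs of cycles by their common nodes, and bound each covariance by the
mean square of a conditional mean. For four-cycles, one common node gives at most
$(CA/N)\tr\tilde K^4$, and two or three give at most $\tr\tilde K^4$. For
triangles, one or two common nodes give at most $\tr\tilde K^4$, because
$\tilde K^3(h,h)^2\le\tilde K^4(h,h)$. Hence, under $Q_g'$,
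\begin{equation}\label{var}
\av{N^2z_\square}=u,\qquad \Var(N^2z_\square)\le CA(1+u),\qquad
\Var(Nz_\tri)\le C(1+u)/N .
\end{equation}
Also $\av{z_\tri}=\tr\tilde K^3$ and $\Var z_e\le C/N$.

\subsection{The bound on the information}

Suppose that $Q\simeq P$. Let $Q'$ be $Q$ conditioned on the event that no node
is heavy and $Na_g\le A$. By (\ref{heavy}) and Lemma~\ref{L3}, for large $N$ this
event has probability at least $1-\epsilon_A$, where $\epsilon_A\to0$ as
$A\to\infty$. Thus $Q'\le Q/(1-\epsilon_A)$. So (\ref{typ}) holds under $Q'$,
and $N^2z_\square$ is tight. By (\ref{var}), $u$ is tight as a function of $g$.
It follows that $N\tr\tilde K^3\to c_\tri$ and $\iint\tilde K\to0$ in
probability.

Let $\delta^2$ be the variance of $d(h)=\int\tilde K(h,h')dh'$. The mean of
$\mathcal V$ under $Q'_g$ is at most $N\delta^2+w+o(1)$. Since $\mathcal V\ge0$,
(\ref{typ}) implies $N\delta^2\ge c_\wedge-o(1)$ in probability. Here
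$c_\wedge\ge0$ because $J_\wedge\ge0$.

The compression of $\tilde K$ to the span of $1$ and $d$ has off-diagonal entry
$\delta$. So the two ends of the spectrum of $\tilde K$ are at least $2\delta$
apart. They contribute at least $2\delta^4$ to $\tr\tilde K^4$, but only
$O(u^{3/4}N^{-3/2})$ to $\tr\tilde K^3$. The Cauchy--Schwarz inequality for the
other eigenvalues gives
\begin{equation}\label{CS}
c_\tri^2\le(u-2c_\wedge^2)\tr\tilde K^2+o(1)\qquad\text{in probability}.
\end{equation}

Take a subsequential limit in law of $(u,N^2z_\square,\tr\tilde K^2)$, and call it
$(u,T,\varkappa)$. By (\ref{var}), the conditional mean of $T$ given $u$ is $u$.
The law of $T$ is at most $(1-\epsilon_A)^{-1}$ times a limit law under $P$,
which has finite variance and mean $c_\square+2c_\wedge^2$. Hence
$\av u-2c_\wedge^2\le c_\square+C\sqrt{\epsilon_A}$. Taking square roots in
(\ref{CS}) and averaging gives
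\[
c_\tri^2\le\av\varkappa\,(c_\square+C\sqrt{\epsilon_A}).
\]
Along the subsequence, $\av{(r_{12}-p)^2}_Q\ge(1-\epsilon_A)\av\varkappa-o(1)$.
Letting $A\to\infty$ shows that $c_\square>0$. With (\ref{eta}), it also proves
the first bound in (\ref{main}).

Equivalent ensembles have the same entropy up to $o(N^2)$, and
$\av{r_{12}}\to p$. Therefore
\[
I=S-\tbinom N2\av{s(r_{12})}+o(N^2)=\tbinom N2\av{D(r_{12}\|p)}+o(N^2).
\]
We use Hoeffding's bound $D(r\|p)\ge(r-p)^2\ln(q/p)/(q-p)$ \cite{Hoe}, where the
constant equals $2$ at $p=1/2$. With $\tau=q-p$, expansion in powers of $\tau$
gives
\[
\frac{w\ln(q/p)}{q-p}=\sum_{k\ge1}\frac{1-\tau^{2k}}{(2k-1)(2k+1)}
\ge\frac23\sum_{k\ge1}\frac{1-\tau^{2k}}{(2k-1)2k}=\frac23s(p).
\]
This completes part (a). Since $\av{(r_{12}-p)^2}\le w+o(1)$, it also shows that
no equivalent model exists when $J_\square<-wJ_\tri^2$.

\subsection{Hidden variables with few values}

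Fix $\epsilon>0$. Let $\mathcal T$ be the set of graphs with
\[
\max_i\zeta_i\le1/N,\quad N^2|z_\square|\le B,\quad
|Nz_\tri-c_\tri|\le|c_\tri|/2,\quad |z_e|\le N^{-1/2},\quad
P(G)\le e^{-\binom N2s(p)+o(N^2)}.
\]
For large $B$ and $N$, $P(\mathcal T)\ge1-\epsilon$. Choose $A\ge\ln(2/\epsilon)$
so that the bound (\ref{heavy}) is below $\epsilon/2$.

Consider any $g$ with $Q_g(\mathcal T)\ge\epsilon$. Then $Na_g\le A$ and
$Q_g'(\mathcal T)\ge\epsilon/2$. By (\ref{var}) and Chebyshev's inequality, $u$
is bounded, $N|\tr\tilde K^3|\ge|c_\tri|/4$ and $\iint\tilde K=o(1)$. So
$\tr K^2$ is bounded away from zero, and $\iint s(r_g)\le s(p)-2\gamma$ with
$\gamma=\gamma(\epsilon)>0$. Chebyshev's inequality now gives
\[
Q(G\,|\,g,h_1,\dots,h_N)\ge e^{-\binom N2(s(p)-\gamma)}
\]
with $Q_g$-probability $1-o(1)$, uniformly in such $g$.

Let $\mathcal B$ be the set of graphs for which this inequality holds for some
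value of the hidden variables. Under the hypothesis of part (b), $\mathcal B$ has
at most $e^{\binom N2(s(p)-\gamma)+o(N^2)}$ elements. Hence
$P(\mathcal T\setminus\mathcal B)\ge1-\epsilon-o(1)$, whereas
$Q(\mathcal T\setminus\mathcal B)\le\epsilon+o(1)$. This proves part (b).

\section{Equivalence of interacting networks and networks with hidden variables}

To prove Theorem~\ref{T2}, we define a dynamics whose output is a
hidden-variable model. We show that it stays equivalent to a regular ensemble,
and we steer it to the required values of the $c_F$.

\subsection{Only couplings with at most four vertices matter}

Along a path of parameters, differentiation of (\ref{cen}) gives
\begin{equation}\label{score}
\partial_t\ln P=\text{const}
+\tfrac12N^2\,\dot\pi\cdot\big(\Gamma_2^{-1}+O(1/N)\big)z_e
+N^2\sum_{v(F)\ge3}\Big(\frac{\dot J_F}{|\Aut F|}+O(|\dot\pi|)\Big)\cdot z_F .
\end{equation}
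The terms $O(|\dot\pi|)$ come from the centering and are bilinear in $\dot\pi$
and $J$.

\begin{lemma}\label{L4}
Let two regular ensembles have the same limiting $\pi$ and the same limiting
couplings with at most four vertices. If their three-vertex couplings differ by
$O(1/N)$ and their one-link laws by $o(1/N)$, they are equivalent. Within a
compact convex set of regular parameters, changing only the four-vertex couplings
by $\epsilon$ changes the law by $O(\epsilon)$ in total variation.
\end{lemma}

\begin{proof}
For fixed $\pi$, conditions (R1)--(R3) are convex in $J$, so we may interpolate
linearly. By Lemma~\ref{L2}, $\dot\pi=O(1/N)$. By Lemma~\ref{L3}, (\ref{score})
equals $Na\cdot(z_e-\av{z_e})+o(1)$ in mean square, where $a$ is bounded and
constant along the path. The one-link law therefore moves with velocity
$\Cov(z_e,\partial_t\ln P)=(2\Gamma_2a+o(1))/N$. The hypothesis forces $a\to0$,
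so $\av{|\partial_t\ln P|}\to0$. In the second statement,
$\av{|\partial_t\ln P|}=O(\epsilon)$ by Lemma~\ref{L3}.
\end{proof}

\begin{lemma}\label{L5}
Take a compact set of $\pi$ and of couplings with at most four vertices that
satisfy (R3). For large $\Lambda$, all these ensembles become regular when
$-\Lambda N^2\sum_\alpha[z_{C_6}(x^\alpha)+z_{K_{1,4}}(x^\alpha)]$ is added to
$U$. Here $C_6$ is the six-cycle and $\alpha$ runs over the coordinates of $x$.
\end{lemma}

\begin{proof}
Condition (R2) follows from (R3) near zero and from the quartic penalty
elsewhere. For (R1), put $d(\xi)=\int X(\xi,\xi')d\xi'$. The penalty is at least
$c\Lambda(\|X\|_{\rm op}^6+\int|d|^4)$, so we may assume that $\|X\|_{\rm op}$ is
small.

Let $X_0=d(\xi)+d(\xi')-\int d$. Using $\Gamma_0^{-1}X_0$ as a test function in
the variational formula for $D$ gives
$\iint D\ge\frac12\iint X_0\cdot\Gamma_0^{-1}X_0-C\int|d|^3$. Pinsker's
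inequality gives $\iint D\ge c\|X\|_2^2$. Combine these bounds with a small
weight on the second. By (R3), the entropy together with the terms $\wedge$,
$\parallel$ and $K_{1,3}$ contributes at most $-c\|X\|_2^2+C\int|d|^3$. For
large $\Lambda$, the cubic term is absorbed by the quadratic and quartic ones.

Every other shape has a link whose two ends both carry another link. Integrating
over these ends first gives $|t(F,X)|\le C\|X\|_{\rm op}\|X\|_2^2$, which is also
absorbed.
\end{proof}

We call these ensembles \emph{stabilized}.

\subsection{Networks built by random gatherings}

The following dynamics generalizes random intersection graphs and the planting
of triangles \cite{BBN,BGP}. Start with independent link colors and run finitely
many \emph{stages}, each lasting unit time. A stage has a rate $\rho$, finitely
many types $\xi$ with weights $\mu(\xi)$, and stochastic matrices
$T_{\xi\xi'}=T_{\xi'\xi}$. Gatherings occur at rate $\rho N^2$. Each node
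independently attends a gathering with type $\xi$ with probability $\mu(\xi)/N$.
Each link between attending nodes is then recolored independently by
$T_{\xi\xi'}$. We also allow stages in which single links are recolored
independently at fixed rates.

If $\sigma_e$ is a function of the final color, the output is a hidden-variable
model. The variable $g$ lists the numbers of gatherings in the stages, and $h_i$
records the attendance and types of node $i$.

Let $Q_t$ be the law of the colors at time $t$. The one-link law $\pi(t)$ follows
a Markov chain that does not depend on $N$. Among $v$ given nodes, gatherings
attended by exactly $k$ specified ones occur at rate $O(N^{2-k})$. A cumulant is
analytic in these rates. It vanishes unless the sets with nonzero rate connect
its links. Hence $\kappa_B=O(N^{2-v(B)})$, and the limits $c_F(t)$ exist. The
matrices $c_\wedge(t)$ and $c_\parallel(t)$ are positive semidefinite, because
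they are limits of scaled covariances of conditional means. Lemma~\ref{L2}
therefore assigns to the $c_F(t)$ couplings $J(t)$ that satisfy (R3).

We append an \emph{erasing} stage, in which each link redraws its color at rate
one from the final limiting law conditioned on its value of $\sigma$. This does
not change the graph. Cumulants of distinct links transform linearly in this
stage, so $c_F(t)$ and $J(t)$ converge at rate $e^{-t}$.

\begin{lemma}\label{L6}
Let the initial one-link law be $\pi(0)+u_0/N$, with $\pi(0)$ positive and $u_0$
bounded. There are stabilized ensembles $P_t$ with parameters $\pi(t)+O(1/N)$ and
$J(t)$ such that $P_t\simeq Q_t$ and their one-link laws differ by $o(1/N)$,
uniformly for $t\le2\ln N$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ for a compact neighborhood of the closure of the curve
$(\pi(t),J(t))$. As in the relative entropy method \cite{Yau}, we insert a Gibbs
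ansatz into the master equation $\partial_tQ=\mathcal L^*Q$. Gatherings with more
than $\ln N/\sqrt{\ln\ln N}$ nodes have a total rate below any power of $N$, and
we discard them.

Let $V$ be the set of attending nodes and $k=|V|$. For a stabilized $P$,
\begin{equation}\label{gen}
\frac{\mathcal L^*P(y)}{P(y)}=\rho N^2\,\mathbb E\Big[\sum_{y'}e^{U(y')-U(y)}
\prod_{e\subset V}\frac{\pi(y_e')T_e(y_e',y_e)}{\pi(y_e)}-1\Big].
\end{equation}
Here $y'=y$ outside $V$, and $\mathbb E$ averages over $V$ and the types.
Single-link stages have the same form with $V$ a random pair. By Lemma~\ref{L1},
$|U(y')-U(y)|\le Ck^2N^{-9/20}$ outside the exceptional event. On that event all
terms are at most $e^{Ck^2}$, so it is negligible. The sum over $y'$ has mean one
under $P$. Replacing the exponential by its Taylor polynomial of degree four
therefore changes (\ref{gen}) by $N^{-1/4+o(1)}$ in $L^1(P)$.

The result is a symmetric polynomial $N^2\sum_Fa_F\cdot z_F$ plus a constant. The
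absolute values of the coefficients of $U(y')-U(y)$ add up to $O(k^2)$. After the
sum over $y'$, each link of $V$ absent from a given Taylor monomial contributes
$1$ plus a term linear in $x_e$. Hence
\[
\sum_{v(F)=v}|a_F|\le C^{v^2}\,\mathbb E(k+1)^{v+8}\le C'^{\,v^2}.
\]
Only $v=o(\ln N)$ occurs. So, by (\ref{crude}), all shapes above some fixed size
contribute $O(1/N)$ together. Each remaining $a_F$ is a finite sum of products of
falling factorials, their inverses, and attendance probabilities. Up to the
negligible truncation, it is a bounded rational function of $N$. Thus
$a_F=a_F^0+a_F^1/N+O(N^{-2})$, with coefficients smooth in $(\pi,J)$.

Now equate the coefficients of $N^2z_F$ in (\ref{score}) and (\ref{gen}) for
$v(F)\le4$. Since $\Gamma_2$ is invertible, this is a smooth differential
equation. Let $(\tilde\pi,\tilde J)$ be its solution starting from $(\pi(0),0)$.
Give $P_t$ the parameters $(\tilde\pi+u/N,\tilde J)$. By Lemma~\ref{L3}, all the
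unmatched terms are constants up to $O(N^{-1/2})$, except for multiples of
$Nz_e$. These include the contributions of exceptional shapes. They cancel if
$u$ solves an inhomogeneous linear differential equation whose coefficients do
not depend on $N$. We take $u(0)=u_0$.

Both (\ref{score}) and (\ref{gen}) have mean zero, so the constants cancel too.
Therefore $\|\mathcal L^*P_t-\partial_tP_t\|_1\le N^{-1/5}$. Switching on
$\Lambda$ at time zero costs $O(N^{-1/2})$, by (\ref{score}) and Lemma~\ref{L3}.
A Markov evolution contracts the $L^1$ norm, so
\begin{equation}\label{duh}
\|Q_t-P_t\|_1\le C(1+t)N^{-1/5}
\end{equation}
as long as the solution stays in the chosen neighborhood and $u$ is bounded.

Fix such a $t$. Concentration of $z_e$ gives $\tilde\pi=\pi(t)$. For $v(F)\le4$,
the variance of $z_F$ is $O(N^{-v(F)})$ under both laws. By (\ref{duh}), its two
means differ by $o(N^{-v(F)/2})$. So the two laws have the same $c_F$, and
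Lemma~\ref{L2} gives $\tilde J=J(t)$. The solution thus follows the curve and
never leaves the neighborhood.

The one-link law is $\pi(t)+u(t)/N+O(1/N)$ under $P_t$ and $\pi(t)+O(1/N)$ under
$Q_t$, with constants independent of $t$. Comparing them at each fixed $t$ shows
that $u$ is bounded on $[0,\infty)$. Hence (\ref{duh}) and the comparison of
means hold up to $t=2\ln N$.
\end{proof}

\subsection{Matching the correlations}

\begin{lemma}\label{L7}
Under the hypotheses of Theorem~\ref{T2}, for each $\epsilon>0$ there is a
dynamics with positive $\pi(0)$ whose output has the same $p$, $c_\wedge$ and
$c_\tri$ as $P$, and whose four-vertex $c_F$ are within $\epsilon$ of those of
$P$.
\end{lemma}

\begin{proof}
Exchanging links and non-links preserves the hypotheses, so we assume $p\le1/2$.
A pair of nodes receives a Poisson process of \emph{marks} $(t,\xi,\xi')$ with
intensity $\rho\,dt\,\mu(\xi)\mu(\xi')$. Let $K_t(\xi,\xi')$ be the change in the
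final link probability caused by one extra mark. To first order in the rates of
gatherings,
\begin{equation}\label{first}
c_F=\int\rho\;t(F,K_t)\,dt,\qquad F\in\{\wedge,\tri,\parallel,\square\},
\end{equation}
with densities and operator products taken with respect to $\mu$.

Let $Y$ be the sum of $K_t^2(\xi,\xi')$ over the marks of the pair. By the Mecke
formula, (\ref{first}) gives $c_\tri=\Cov(\sigma,Y)$ and $c_\square=\Var Y$. For
$\dia$ there is also a term from two triples that share the chord. It is the
second difference of the link probability in two marks, integrated against the
product of their values of $K^2$. The same formula then gives
$c_\dia=\av{(\sigma-p)(Y-\av Y)^2}$. Thus the combinations
\[
\Delta_1=c_\square+c_\dia/p-c_\tri^2/p^2,\qquad
\Delta_0=c_\square-c_\dia/q-c_\tri^2/q^2
\]
equal $\Var(Y|\sigma=1)$ and $\Var(Y|\sigma=0)$. For the target, (\ref{c2}) and
(\ref{cond}) give
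\begin{equation}\label{target}
\Delta_\sigma=w^4[J_\square+(\sigma-p)J_\dia]+c_\tri^2/w\ge c_\tri^2/w,
\qquad c_\parallel\ge0 .
\end{equation}
We first produce $c_\tri$ and $c_\wedge$ without exceeding these values.

\emph{Triangles.} The types are the vertices of a regular graph with adjacency
matrix $\mathsf A$ and density $\alpha\to0$. We need all but a vanishing fraction
of $\tr(\mathsf A-\alpha)^2$ to come from one eigenvalue with the sign of
$c_\tri$, where $\alpha$ is subtracted entrywise. For the positive sign, take
the identity matrix. For the negative sign, take the collinearity graph of a
generalized quadrangle of order $(n,n^2)$, with $n$ a large prime \cite{PT}. It
has $(n+1)(n^3+1)$ vertices, degree $n(n^2+1)$, and further eigenvalues $n-1$ and
$-(n^2+1)$. The trace is asymptotic to $n^7$, and the eigenvalue $n-1$
contributes $O(n^6)$.

Give the types equal weights with sum $\bar\mu$, and set
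$\rho\bar\mu^2=\lambda/\alpha$ with $\lambda=-\ln q$. The numbers $n_1$ and $n_2$
of adjacent and nonadjacent marks are Poisson with means $\lambda$ and
$\nu=\lambda(1-\alpha)/\alpha$. With probability $1-\delta$ put
$\sigma=\mathbf 1\{n_1\ge1\}$, and otherwise put
$\sigma=\mathbf 1\{n_2\le\nu\}$. The color stores this coin and the two counts,
capped at $1$ and $\lfloor\nu\rfloor+1$. Choose $\delta$ so that
\[
\alpha(1-\delta)q=(1-\alpha)\,\delta\,\mathrm{Prob}(n_2=\lfloor\nu\rfloor).
\]
Then $\delta=O(\sqrt\alpha)$, and $K$ is a positive multiple of
$\mathsf A-\alpha$. So $c_\wedge=c_\parallel=0$.

By the spectral property, $K^2=a(\mathsf A-\alpha)$ up to a relatively small
error in mean square. Here $a$ has the sign of $c_\tri$ and is proportional to
$\bar\mu$. Choose $a=c_\tri/(\lambda q)$. As $\alpha\to0$, we have
$Y-\av Y\to a(n_1-\lambda)$ in mean square. The density and $c_\tri$ tend to
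their targets, $\Delta_0\to0$, and
\[
\Delta_1\to a^2\Var(n_1|n_1\ge1)
=\Big(\frac1{q\lambda}-\frac1p\Big)\frac{c_\tri^2}w<\frac{c_\tri^2}w .
\]
The last inequality is $(1-p^2)\lambda>p$. It follows from
$\lambda>p+p^2/2+p^3/3$ and $p\le1/2$.

\emph{Two-stars.} Add to the color a flag that, once set, overwrites $\sigma$.
Take two types with weights $\gamma$ and $1/\gamma$, and $\rho=\gamma c_\wedge/q^2$.
Links between different types are overwritten by $1$. As $\gamma\to0$, only a
fraction $O(\gamma)$ of the links is affected. By (\ref{first}), $c_\wedge$ tends
to its target, while $c_\tri$, $c_\parallel$ and $\Delta_\sigma$ change by
$o(1)$.

\emph{Tuning.} A small error in the density is removed by overwriting single
links at a small rate. The scaling $\mu\to\omega\mu$, $\rho\to\rho/\omega^2$ of a
stage preserves the one-link law and all the $K_t$. By (\ref{first}),
$(c_\tri,c_\wedge)$ is an invertible affine function of the scale factors of the
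two stages above. So small errors in $p$, $c_\tri$ and $c_\wedge$ can be removed
exactly. We do this now, and again at the end.

\emph{Four-vertex terms.} Let $W$ be a step function with values in $[0,1]$. Use
its steps as types, with total weight $\bar\mu\to\infty$ and $\rho\bar\mu^4=a'$
fixed, and overwrite links by Bernoulli variables of mean $W$. The rates for
pairs and triples vanish. In the limit, the only effect is to add $a'\,t(F,W-p)$
to each four-vertex $c_F$. Finitely many such stages approximate any increment
in the closed convex cone generated by these vectors. Let $W-p$ be a small
multiple of a bounded kernel $X$. The cone contains the following directions,
each modulo the lines found before it.
\begin{itemize}
\item Both signs of $K_{1,3}$ and of the four-vertex path. If $\iint X=0$, these
cubic terms dominate as the multiple tends to $0^\pm$. Take $X=f(\xi)+f(\xi')$
with $\int f=0\ne\int f^3$. Then take $X=f(\xi)+f(\xi')+f(\xi)f(\xi')$ with
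$f=\pm1$ of mean zero.
\item Both signs of $K_4$. Following \cite{Th,CHL}, take the $n$th tensor power
of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere. It has
$t(K_4,X)=(-1/2)^n$, and the other four-vertex densities are $O(4^{-n})$.
\item Both signs of the triangle with a pendant link. On $n$ equal steps take
$X=f(\xi)\mathbf 1\{\xi=\xi'\}+(\pm n^{-3/4}-n^{-1})(f(\xi)+f(\xi'))$, with
$f=\pm1$ of mean zero. That density is asymptotic to $\pm n^{-11/4}$, while those
of $\parallel$, $\square$ and $\dia$ are $O(n^{-3})$.
\item The positive direction of $\parallel$, from a constant $X$ tending to zero.
\item The directions $(1,q)$ and $(1,-p)$ in the coordinates $(\square,\dia)$.
Take $W=1$, or $W=0$, on a diagonal block of vanishing size. Let $W$ be constant
elsewhere, with overall mean $p$.
\end{itemize}
Thus $c_\parallel$, $\Delta_0$ and $\Delta_1$ can be increased independently, and
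the other four coordinates can be set freely. By (\ref{target}), this reaches the
target to any accuracy. Finally, mix the initial color law with a small multiple
of the uniform law, and tune again.
\end{proof}

\subsection{Completion of the construction}

By Lemmas \ref{L4} and \ref{L5}, $P$ is equivalent to a stabilized two-color
ensemble with the same link density. The densities can be matched by shifting
$\pi$ by $O(1/N)$. Change its four-vertex couplings by $O(\epsilon)$ so that its
$c_F$ equal those of the dynamics of Lemma~\ref{L7}. The resulting ensemble
$P^\epsilon$ is within $O(\epsilon)+o(1)$ of $P$. The one-link evolution is
invertible, so we can choose a bounded $u_0$ for which the output has exactly the
link density of $P^\epsilon$.

Color the links of $P^\epsilon$ independently with the conditional laws of the
erasing stage. By the chain rule for relative entropy, this gives a regular
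ensemble $P^\sharp$. Its $c_F$ are the limits of the $c_F(t)$. After erasing for
a time $\ln N$, the couplings $J(t)$ are within $O(1/N)$ of those of $P^\sharp$,
and the one-link laws agree to $o(1/N)$. Lemmas \ref{L6} and \ref{L4} give
$Q_t\simeq P_t\simeq P^\sharp$. So the output graph is equivalent to
$P^\epsilon$. Letting $\epsilon\to0$ slowly gives a hidden-variable model
$Q\simeq P$. Capping the numbers of gatherings at $N^3$ leaves $e^{o(N)}$ values
of $g$.

It remains to reduce the number of values of $h_i$. We use a random codebook, as
in \cite{Wyner}. Fix $g$. For a set $V$ of $n\ge1$ nodes, let $\pi_V(G)$ be the
Bernoulli($p$) probability of the states of the links that meet $V$. Let
$Q_g(G\setminus V)$ be the probability of the rest of the graph. The product of
these two factors sums to one over $G$. By a union bound, with probability
$1-O(1/N)$,
\[
Q_g(G)\ge N^{-2n}\,\pi_V(G)\,Q_g(G\setminus V)\qquad\text{for all }V .
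\]
Since $Q\simeq P$, all degrees are $pN+o(N)$ with probability tending to one.
Then $\pi_V(G)\ge e^{-nN(s(p)+o(1))}$. Call $G$ good if both bounds hold.

Draw $L$ independent values of $h$. Let $\hat Q(G)$ be the probability of $G$
when the nodes pick distinct entries of this list at random. Its mean over lists
is $Q_g(G)$. Two random assignments share $n$ entries with probability at most
$(2N^2/L)^n$. Given the hidden values on a set $V$, the probability of $G$ is at
most $Q_g(G\setminus V)$. So, for good $G$,
\[
\frac{\Var\hat Q(G)}{Q_g(G)^2}\le
\sum_{n\ge1}\Big(\frac{2N^4e^{N(s(p)+o(1))}}L\Big)^n .
\]
This tends to zero for a suitable $L=e^{N(s(p)+o(1))}$. We can therefore fix one
list for each $g$ so that the resulting mixture is equivalent to $Q$. Letting the
nodes pick their entries independently changes the law by at most $N^2/L$. This
proves Theorem~\ref{T2}.

\section{Conclusions}

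The equivalence between maximum-entropy networks and hidden-variable models
extends to a broad class of clustered networks, and it holds for the entire
distribution. Its price is set by the ratio $c_\tri^2/c_\square$ of connected
correlations. One number per node describes a network with a given expected
degree sequence. Any fixed positive triangle interaction requires order $N$ bits
per node, and in the Strauss model the hidden variables hold at least a third of
the total entropy. In particular, no block model with $e^{o(N)}$ blocks can
reproduce such an ensemble.

The constants in (\ref{L}) differ by a factor of six, and we have not determined
the optimal one. The results concern dense networks in a single homogeneous,
noncritical phase. Sparse and scale-free networks with interacting links are not
covered.

\begin{thebibliography}{99}
\bibitem{PN} J. Park and M. E. J. Newman, Phys. Rev. E \textbf{70}, 066117 (2004).
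\bibitem{HV} B. S\"oderberg, Phys. Rev. E \textbf{66}, 066121 (2002);
M. Bogu\~n\'a and R. Pastor-Satorras, Phys. Rev. E \textbf{68}, 036112 (2003).
\bibitem{FFH} A. Fronczak, P. Fronczak, and J. A. Ho\l yst,
\emph{Fluctuation-dissipation relations for complex networks}, arXiv preprint
(September 2005).
\bibitem{Janson} S. Janson, arXiv:0802.1637.
\bibitem{FS} O. Frank and D. Strauss, J. Am. Stat. Assoc. \textbf{81}, 832 (1986);
D. Strauss, SIAM Rev. \textbf{28}, 513 (1986).
\bibitem{Krioukov} D. Krioukov, Phys. Rev. Lett. \textbf{116}, 208302 (2016).
\bibitem{CD} S. Chatterjee and P. Diaconis, Ann. Statist. \textbf{41}, 2428 (2013).
\bibitem{Eldan} R. Eldan, arXiv:1612.04346.
\bibitem{EG} R. Eldan and R. Gross, arXiv:1707.01227.
\bibitem{RR} G. Reinert and N. Ross, Ann. Appl. Probab. \textbf{29}, 3201 (2019).
\bibitem{W26} V. Winstein, arXiv:2601.14170.
\bibitem{FLSZ} X. Fang, S.-H. Liu, Q.-M. Shao, and Y.-K. Zhao, arXiv:2404.01666.
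\bibitem{W25} V. Winstein, arXiv:2507.10531.
\bibitem{LST} T. M. Liggett, J. E. Steif, and B. T\'oth, Ann. Probab. \textbf{35},
867 (2007).
\bibitem{LRS} S. Lauritzen, A. Rinaldo, and K. Sadeghi, arXiv:1701.08420.
\bibitem{BDGZ} B. B. Bhattacharya, P. Dionigi, A. Ganguly, and G. Zucal,
arXiv:2608.31130.
\bibitem{Ch} S. Chatterjee, Probab. Theory Relat. Fields \textbf{138}, 305 (2007).
\bibitem{LS} V. P. Leonov and A. N. Shiryaev, Theory Probab. Appl. \textbf{4},
319 (1959).
\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan, and M. Z. R\'acz, Random Struct.
Algorithms \textbf{49}, 503 (2016).
\bibitem{Hoe} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{BBN} M. Brennan, G. Bresler, and D. Nagaraj, arXiv:1910.14167.
\bibitem{BGP} G. Bresler, C. Guo, and Y. Polyanskiy, arXiv:2305.09995.
\bibitem{Yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).
\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}
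(Pitman, Boston, 1984).
\bibitem{Th} A. Thomason, Combinatorica \textbf{17}, 125 (1997).
\bibitem{CHL} E. Cs\'oka, T. Hubai, and L. Lov\'asz, \emph{Locally common graphs},
J. Graph Theory \textbf{102} (2023).
\bibitem{Wyner} A. D. Wyner, IEEE Trans. Inf. Theory \textbf{21}, 163 (1975).
\end{thebibliography}
\end{document}
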